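\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\G}{\mathcal{G}_\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\mathbin{\widetilde{\otimes}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal Gamma approximation of densities]{Optimal rates for the Gamma approximation of densities on Wiener chaos}
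\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a multiple Wiener integral of even order with variance $\alpha$, and let $\Delta$ be the combination of its first four moments that controls convergence to the Gamma law of parameter $\alpha$. Bourguin, Dang and Hu bounded the pointwise distance between the densities by a multiple of $\sqrt\Delta$, under negative moment assumptions. We remove the square root and, whenever $\Delta$ is small and the Gamma density is regular enough, the assumptions. We obtain uniform and $L^1$ estimates for the densities and their derivatives, with optimal exponents on every even chaos. In particular, the total variation distance is of exact order $\Delta$ when $\alpha\geq2$. Away from the origin, the $k$-th derivatives converge at rate $\Delta$ as soon as $k\leq\alpha-1$, and an example in the fourth chaos shows that this range cannot be enlarged.
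\end{abstract}
\subjclass[2020]{60F05, 60H07}
\keywords{convergence of densities; Gamma approximation; Malliavin calculus; superconvergence; Wiener chaos.}
\maketitle

\section{Introduction}

Within a fixed Wiener chaos, closeness to the normal law is decided by four moments. The Malliavin--Stein method \cite{NP09b} makes this quantitative, and the exact rate in total variation is given by the third and fourth cumulants \cite{NP15}. The same picture is now available for densities. Hu, Lu and Nualart \cite{HLN14} compared densities under negative moment conditions on the Malliavin derivative. Herry, Malicet and Poly \cite{HMP24} discovered that these conditions hold automatically near a normal law, a phenomenon they call superconvergence. The exact rates were then found by Ebina, Nourdin and Peccati \cite{ENP25} and, for vectors, by Chen, Chen and Liu \cite{CCL26}.

Much less is known for a Gamma limit. Let $\G$ have density $p_{\G}(x)=x^{\alpha-1}e^{-x}\one_{\{x>0\}}/\Gamma(\alpha)$. For a multiple Wiener integral $F$ of even order with $\E[F^2]=\alpha$, put
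\[
\Delta(F)=\E[F^4]-6\E[F^3]+6(1-\alpha)\alpha+3\alpha^2 .
\]
This quantity is nonnegative, and Nourdin and Peccati \cite{NP09a} proved that $F+\alpha$ converges in law to $\G$ if and only if $\Delta(F)\to0$. The Wasserstein distance is at most $C\sqrt{\Delta(F)}$, see \cite{NP09b,DP18}. Azmoodeh, Eichelsbacher and Knichel \cite{AEK20} raised the problem of the optimal rate, and solved it in the second chaos for a distance based on smooth test functions. At the level of densities, Bourguin, Dang and Hu \cite{BDH24} proved that for $x\neq0$
\begin{equation}\label{eq:BDH}
|p^{(k)}_{F+\alpha}(x)-p^{(k)}_{\G}(x)|\leq P_k(x)\sqrt{\Delta(F)},
\end{equation}
where $p_{F+\alpha}$ is the density of $F+\alpha$. The factor $P_k(x)$ contains negative moments of both $\norm{DF}$ and $F+\alpha$, and may well be infinite. They asked whether superconvergence has a counterpart for Gamma limits, and observed that their method does not seem to give estimates uniform in $x$.

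This paper answers these questions. Throughout, $F$ is a multiple Wiener integral of an even order $q\geq2$ with $\E[F^2]=\alpha>0$, and $k\geq0$ is an integer. Our first result is uniform in $x$ and involves no negative moment.

\begin{theorem}\label{thm:uniform}
Let $r\in\{1,\infty\}$ and assume that $s:=\alpha-k-1+1/r>0$. There are $\Delta_0,c,C>0$, depending only on $q,\alpha,k$, with the following property. If $\Delta(F)\leq\Delta_0$, then $p_{F+\alpha}$ belongs to $W^{k,r}(\R)$, is of class $C^k$ when $r=\infty$, and
\begin{equation}\label{eq:main}
c\,\Delta(F)\leq\norm{p^{(k)}_{F+\alpha}-p^{(k)}_{\G}}_{L^r}\leq C\,\Delta(F)^{\min\{1,s/2\}} .
\end{equation}
Moreover, for every $\alpha>0$ and with no restriction on $\Delta(F)$,
\begin{equation}\label{eq:TV}
c\,\Delta(F)\leq d_{TV}(F+\alpha,\G)\leq C\,\Delta(F)^{\min\{1,\alpha/2\}} .
\end{equation}
\end{theorem}

The condition $s>0$ is necessary, since otherwise $p_{\G}$ itself lacks the stated regularity. For $s\geq2$ the two sides of \eqref{eq:main} match. Away from the origin, the rate is $\Delta(F)$ for smaller values of $\alpha$ as well.

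\begin{theorem}\label{thm:pointwise}
Let $K\subset\R\setminus\{0\}$ be compact.
\begin{enumerate}
\item[(a)] Assume that $k\leq\alpha-1$, or that $q=2$. There are $\Delta_0,C>0$, depending only on $q,\alpha,k,K$, such that if $\Delta(F)\leq\Delta_0$, then $p_{F+\alpha}$ is of class $C^k$ near $K$ and
\[
\sup_{x\in K}|p^{(k)}_{F+\alpha}(x)-p^{(k)}_{\G}(x)|\leq C\,\Delta(F).
\]
\item[(b)] Let $q,\alpha,k$ be arbitrary, $\beta>2k+2$ and $N\geq1$. If $\E\norm{DF}^{-\beta}<\infty$, then $p_{F+\alpha}$ is of class $C^k$ near $K$ and, with $C=C(q,\alpha,k,K,\beta,N)$,
\[
\sup_{x\in K}|p^{(k)}_{F+\alpha}(x)-p^{(k)}_{\G}(x)|\leq C\big(\Delta(F)+\Delta(F)^N\,\E\norm{DF}^{-\beta}\big).
\]
\end{enumerate}
\end{theorem}

Part (b) has a weaker hypothesis than \eqref{eq:BDH} and twice its exponent. One might hope that (a) holds for all $k$, because $p_{\G}$ is smooth on $K$. The next result shows that it does not, and that our exponents are optimal. We may restrict to $2\alpha\in\N$: for other values $\Delta(F)$ is bounded away from zero. This is part of Proposition \ref{prop:structure}, and also follows from Assaad's description of the limits of a fixed chaos \cite{Ass26}.

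\begin{theorem}\label{thm:sharp}
Assume that $2\alpha\in\N$.
\begin{enumerate}
\item[(a)] For every even $q$ and all $k,r$ as in Theorem \ref{thm:uniform}, the upper bound in \eqref{eq:main} is attained, up to a constant, along a sequence with $0<\Delta(F_j)\to0$. The same holds for the bound in Theorem \ref{thm:pointwise}(a) when $K$ contains an interval of $(0,\infty)$.
\item[(b)] Let $k>\alpha-1$ and $x\in(0,1/2)$. There are $F_j$ in the fourth chaos, with variance $\alpha$ and $\Delta(F_j)\to0$, such that $p_{F_j+\alpha}$ is not of class $C^k$ in any neighborhood of $x$. If $\alpha=1/2$, then $p_{F_j+\alpha}$ is unbounded near $x$.
\end{enumerate}
\end{theorem}

We also extend the main theorem of \cite{AEK20} from the second chaos to all even orders. Let $d_2$ be the distance defined by the test functions with $|h'|,|h''|\leq1$, and let $\kappa_j$ denote the $j$-th cumulant.

\begin{corollary}\label{cor:AEK}
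The three quantities $d_2(F+\alpha,\G)$, $\Delta(F)$ and $\max_{j=3,4}|\kappa_j(F)-\kappa_j(\G)|$ are comparable, up to constants depending only on $q$ and $\alpha$.
\end{corollary}

Theorems \ref{thm:pointwise}(a) and \ref{thm:sharp}(b) give the exact range of $k$ for $q=2$ and $q=4$, and hence the exact range valid for all orders at once. For a given $q\geq6$ we do not know whether it is larger. Our constants are not explicit.

We now describe the method, which does not use the Gamma Stein equation. With $\eps\approx\sqrt{\Delta(F)}$, we first write $F+\alpha=\frac12|U|^2+R$. Here $U$ is a nearly Gaussian vector of $2\alpha$ integrals of order $q/2$, and $R$ has size $\eps$. We then expand the law in powers of $R$. The terms of order $\eps$ cancel, by symmetry and because the variance is prescribed. To control the remainder we need the estimate $\PP(\norm{DF}\leq\rho)\leq C\rho^{2\alpha}$ with its exact exponent, which we deduce from a nondegeneracy property of the Hessian $D^2F$. The endpoint $k=\alpha-1$ requires a better exponent away from the origin, and this comes from a discriminant.

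Some of these tools have antecedents. The link between $DF$ and the spectrum of $D^2F$, and the induction by random compression in Lemma \ref{lem:spread}, adapt ideas of \cite{HMP24}; see also \cite{Kan12}. Iterated integration by parts, as in Proposition \ref{prop:expansion}, is the device behind the optimal normal rates of \cite{BBNP12,NP15}. Truncating $\norm{DF}$ to obtain fractional regularity is in the spirit of \cite{BKZ18}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:structure} gives the decomposition of $F$. Section \ref{sec:smallball} contains the small ball estimates and Section \ref{sec:density} the expansion of the density. The results valid for all even orders are proved in Section \ref{sec:proofs}, and those specific to $q=2$ and $q=4$ in Section \ref{sec:application}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Malliavin calculus on Gaussian space}

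We refer to \cite{Nua06,NP12} for the multiple integrals $I_j$ over a Hilbert space $\HH$, the contractions $\otimes_j$ and their symmetrizations $\wt_j$, and the operators $D,\delta,L$. We write $\norm{\cdot}$ for Hilbert norms, including the Hilbert--Schmidt norm, and $\norm{\cdot}_2$ for the norm of $L^2(\Omega)$.

Until Section \ref{sec:proofs} we assume that $\HH$ has finite dimension. Random variables are then functions of a standard Gaussian vector $Z\in\HH$, and $D$ is the gradient. \emph{No constant depends on the dimension.}

For a polynomial $Y$ with values in a Euclidean space, $Y=O(a)$ means that its degree is bounded and that $\norm{Y}_2\leq Ca$. By hypercontractivity, all the moments of $\norm{Y}/a$ are then bounded. The operators $D,\delta,L,L^{-1}$ preserve this notation, and a product or contraction of $O(a)$ with $O(b)$ is $O(ab)$. We use the formulas
\begin{align}
I_i(f)I_j(g)&=\sum_{l=0}^{i\wedge j}l!\binom il\binom jl I_{i+j-2l}(f\wt_lg),\label{eq:product}\\
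\E[WY]&=\E[W]\E[Y]+\E\inner{DY,-DL^{-1}W}.\label{eq:cov}
\end{align}
We also use the inequality of Carbery and Wright \cite{CW01}: a nonzero real polynomial $Y$ of degree at most $d$ satisfies $\PP(|Y|\leq\eta\norm{Y}_2)\leq C_d\,\eta^{1/d}$.

\subsection{Tensors}

By the Cauchy--Schwarz inequality, a contraction of several tensors, none being contracted with itself, has norm at most the product of their norms. We may first merge two of the tensors along all the slots they share, and then apply this bound.

For a tensor $S$ and a set $I$ of its slots, let $S_I$ be $S$ viewed as an operator from the slots in $I$ to the other slots. With $\mathcal S_4$ the Schatten norm of order four, $\norm{S_I}_{\op}\leq\norm{S_I}_{\mathcal S_4}\leq\norm S$. These norms are multiplicative under tensor products. If $f$ is symmetric, then $\norm{f_I}_{\mathcal S_4}^2=\norm{f\otimes_{|I|}f}$.

Finally, let $T,T'\in\HH^{\odot j}\otimes\HH^{\odot j}$, and let $\pi_i$ exchange $i$ slots of the first group with $i$ slots of the second. Counting permutations shows that the symmetrization $\widetilde T$ satisfies
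\begin{equation}\label{eq:sym}
\binom{2j}{j}\inner{\widetilde T,T'}=\sum_{i=0}^j\binom ji^2\inner{\pi_iT,T'}.
\end{equation}

\section{Representation of multiple integrals close to a Gamma law}\label{sec:structure}

From now on $F=I_q(f)$, $m=q/2$, $X=F+\alpha$, and $\eps>\sqrt{\Delta(F)}$. The words ``$\eps$ small'' mean that $\eps$ is below a threshold depending only on $q$, $\alpha$ and the fixed parameters of the statement.

\begin{proposition}\label{prop:structure}
If $\eps$ is small, then $n:=2\alpha$ is an integer, and there are orthonormal $g_1,\dots,g_n\in\HH^{\odot m}$ such that
\begin{equation}\label{eq:g}
\norm{g_i\otimes_jg_l}\leq C\eps\quad(0<j<m),\qquad q!\inner{f,g_i\otimes g_l}=m!\,\delta_{il}+O(\eps).
\end{equation}
Set $U_l=I_m(g_l)/\sqrt{m!}$ and $R=X-\frac12|U|^2$. Then $R$ is centered, $R=O(\eps)$, and its kernel $R_q$ of order $q$ satisfies
\begin{equation}\label{eq:trace}
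\sum_{l=1}^n\inner{R_q,g_l\otimes g_l}=O(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $b=m!\binom qm^2$. By \eqref{eq:product}, $\E[F^3]=q!\,b\inner{f\wt_mf,f}$. Together with the formula for the fourth cumulant in \cite[Lemma 5.2.4]{NP12}, this gives
\begin{equation}\label{eq:Delta}
\begin{split}
\Delta(F)={}&\frac3q\sum_{0<j<q,\ j\neq m}j\,j!^2\binom qj^4(2q-2j)!\,\norm{f\wt_jf}^2\\
&+\frac32\,q!\,\norm{b\,f\wt_mf-2f}^2 .
\end{split}
\end{equation}
As in \cite{NP09a}, we first remove the symmetrizations. Let $0<j<m$ and apply \eqref{eq:sym} to $T=T'=f\otimes_{q-j}f$. The terms $i=0$ and $i=j$ equal $\norm{f\otimes_jf}^2$. In any other term, the four copies of $f$ form two pairs, each sharing exactly $i$ slots. Such a term is at most $\norm{f\otimes_if}^2$ in absolute value. By \eqref{eq:Delta} and induction on $j$,
\begin{equation}\label{eq:fcontr}
\norm{f\otimes_jf}\leq C\eps,\qquad0<j<m.
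\end{equation}

Let $A$ be the symmetric operator $u\mapsto f\otimes_mu$ on $\HH^{\odot m}$, so that $T=f\otimes_mf$ is the kernel of $A^2$. For unit vectors $u,v\in\HH^{\odot m}$ and $0<i<m$,
\[
|\inner{\pi_iT,u\otimes v}|\leq\norm{f\otimes_iu}\,\norm{f\otimes_iv}\leq\norm{f\otimes_if}\leq C\eps .
\]
Put $a=m!/q!$. By \eqref{eq:sym} and \eqref{eq:Delta}, we get $\norm{A^2-aA}_{\op}\leq C\eps$. Hence the eigenvalues of $A$ larger than $a/2$ equal $a+O(\eps)$, and the others are $O(\eps)$. Let $a_1,\dots,a_{n'}$ be the former, with orthonormal eigenvectors $g_1,\dots,g_{n'}$. Their number is bounded, since $\norm{A}=\norm f$.

The second part of \eqref{eq:g} is now clear. Since $g_l=a_l^{-1}f\otimes_mg_l$, the tensor $a_ia_l\,g_i\otimes_jg_l$ is a contraction of $f\otimes_jf$ with $g_i\otimes g_l$. So the first part follows from \eqref{eq:fcontr}.

The fourth powers of the small eigenvalues sum to at most $C\eps^2\norm f^2$. Therefore $T=a^2\sum_lg_l\otimes g_l+O(\eps)$ in Hilbert--Schmidt norm. As $ba^2=1/m!$, \eqref{eq:Delta} yields
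\[
f=f_0+O(\eps),\qquad f_0:=\frac1{2\,m!}\sum_{l\leq n'}g_l\wt g_l .
\]
Let $F_0=\frac12\sum_{l\leq n'}(U_l^2-1)$. By \eqref{eq:product} and \eqref{eq:g}, $F_0-I_q(f_0)$ is $O(\eps)$ and has degree less than $q$. Thus $F-F_0=O(\eps)$. By \eqref{eq:sym} and \eqref{eq:g},
\[
\binom qm\inner{g_i\wt g_i,g_l\otimes g_l}=2\delta_{il}+O(\eps^2),
\]
and so $\E[F_0^2]=n'/2+O(\eps^2)$. It follows that $|2\alpha-n'|\leq C\eps$. For small $\eps$ this forces $n'=2\alpha$, and then $R=F-F_0$. Finally,
\[
2\E[RF_0]=\E[F^2]-\E[F_0^2]-\E[R^2]=O(\eps^2).
\]
Since $\E[RF_0]=q!\inner{R_q,f_0}+O(\eps^2)$, this proves \eqref{eq:trace}.
\end{proof}

For $t\in[0,1]$ we put $X_t=\frac12|U|^2+tR$, so that $X_1=X$. By \eqref{eq:product} and \eqref{eq:g},
\begin{equation}\label{eq:Theta}
\Theta_{il}:=\tfrac1m\inner{DU_i,DU_l}-\delta_{il}=O(\eps),\qquad\norm{DX_t}^2=qX_t+O(\eps).
\end{equation}
Note that $\Theta_{il}$ is centered and has degree at most $2m-2$.

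\section{Small ball estimates}\label{sec:smallball}

\subsection{Estimates with the exact exponent}

For an operator $A$ with singular values $s_1\geq s_2\geq\cdots$, let
\[
J_\ell(A)^2=\sum_{i_1<\dots<i_\ell}s_{i_1}^2\cdots s_{i_\ell}^2 .
\]
This is also the sum of the squares of the $\ell\times\ell$ minors of $A$. If $h_1,\dots,h_\ell$ are independent standard Gaussian vectors, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\E\det\big(\inner{Ah_i,Ah_j}\big)_{i,j\leq\ell}=\ell!\,J_\ell(A)^2 .
\end{equation}
In the next two lemmas, $\KK$ is any Euclidean space.

\begin{lemma}\label{lem:ball}
Let $\ell\geq1$ and $r_\ell=8\ell(\ell+1)$. Let $Y=O(1)$ be a $\KK$-valued polynomial with $\E[J_\ell(DY)^{-r_\ell}]\leq C$. Then, for every nonnegative polynomial $W=O(1)$ and every $\rho>0$,
\[
\E\big[W\one_{\{\norm Y\leq\rho\}}\big]\leq C'\rho^\ell .
\]
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_\ell$ be standard Gaussian vectors of $\KK$, independent of each other and of $Z$. The operators $D$ and $\delta$ act on $Z$ only. Put
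\[
V_i=\inner{Y,\xi_i},\quad M=(\inner{DV_i,DV_j})_{i,j},\quad\sigma=\det M,\quad\Sigma=\E_\xi[\sigma^{2\ell}].
\]
These are $O(1)$ polynomials in $(Z,\xi)$, and $\Sigma\geq J_\ell(DY)^{4\ell}$ by \eqref{eq:CB}. On $\{\norm Y\leq\rho\}$, the Cauchy--Schwarz inequality and hypercontractivity in $\xi$ give $\E_\xi[\sigma^{2\ell}\one_{\{|V|>a\rho\}}]\leq C\Sigma/a$. For a large constant $a$ we thus have
\begin{equation}\label{eq:ball1}
\E\big[W\one_{\{\norm Y\leq\rho\}}\big]\leq2\,\E\big[W\Sigma^{-1}\sigma^{2\ell}\one_{\{|V|\leq a\rho\}}\big].
\end{equation}

Let $u_i=\sum_j\operatorname{adj}(M)_{ij}DV_j$, so that $\inner{DV_j,u_i}=\sigma\delta_{ij}$. For $b\geq2$, $e\geq1$ and $W_1=O(1)$, the duality between $D$ and $\delta$ gives
\begin{align*}
\E\big[\partial_ih(V)\,\sigma^b\Sigma^{-e}W_1\big]&=\E\big[h(V)\,\delta(\sigma^{b-1}\Sigma^{-e}W_1u_i)\big]\\
&=\E\big[h(V)\,\sigma^{b-2}\Sigma^{-e-1}W_2\big],
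\end{align*}
with a polynomial $W_2=O(1)$. To justify this, we replace $\Sigma$ by $\Sigma+\eta$ throughout and let $\eta\downarrow0$ at the end of the proof.

Choose a smooth $h$ with $\partial_1\cdots\partial_\ell h\geq\one_{\{|\cdot|\leq a\rho\}}$ and $|h|\leq C\rho^\ell$, namely a product of primitives of bump functions. After $\ell$ applications of the last identity, \eqref{eq:ball1} is at most $C\rho^\ell\,\E[\Sigma^{-2\ell-2}]^{1/2}\leq C\rho^\ell$.
\end{proof}

For $S\in\HH^{\otimes d}\otimes\KK$, define the seminorm $[S]=\max_I\norm{S_I}_{\mathcal S_4}$. The maximum is over the nonempty subsets $I$ of the first $d$ slots, and $[S]=0$ if $d=0$. The next lemma produces negative moments as soon as the leading tensor of $Y$ correlates with a tensor for which this seminorm is small.

\begin{lemma}\label{lem:spread}
For all $d\geq0$ and $r,B\geq1$ there are $\eta,C>0$ with the following property. Let $Y$ be a $\KK$-valued polynomial of degree at most $d$, and let $S\in\HH^{\otimes d}\otimes\KK$. If
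\[
\norm Y_2\leq B,\qquad\norm S\leq B,\qquad\inner{D^dY,S}\geq1/B,\qquad[S]\leq\eta,
\]
then $\E\norm Y^{-r}\leq C$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $\norm Y\geq B^{-2}$. Let $d\geq1$ and fix an integer $\ell>r$. By Lemma \ref{lem:ball}, it suffices to bound $\E[J_\ell(DY)^{-r_\ell}]$.

Put $T=D^dY$. For $h\in\HH$, let $T^h$ and $S^h$ be the contractions of $T$ and $S$ with $h$ in the $d$-th slot. Let $Y^h$ be the derivative of $Y$ in the direction $h$, so that $D^{d-1}Y^h=T^h$. Now let $h$ be a standard Gaussian vector. Then $\E_h\norm{Y^h}_2^2\leq dB^2$ and $\E_h\norm{S^h}^2\leq B^2$. For a nonempty $I\subset\{1,\dots,d-1\}$, write $(S^h)_I=\sum_ih_iA_i$. Wick's formula gives
\begin{align*}
\E_h\norm{(S^h)_I}_{\mathcal S_4}^4&=\Big\|\sum_iA_iA_i^*\Big\|^2+\Big\|\sum_iA_i^*A_i\Big\|^2+\sum_{i,j}\operatorname{tr}\big((A_iA_j^*)^2\big)\\
&\leq\norm{S_{I\cup\{d\}}}_{\mathcal S_4}^4+2\norm{S_I}_{\mathcal S_4}^4\leq3\eta^4 .
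\end{align*}
Moreover $\inner{T^h,S^{h'}}=\inner{Ah,h'}$, where $A=S_{\{d\}}^*T_{\{d\}}$ has trace $\inner{T,S}$ and $\norm A\leq C\eta$. So for independent standard Gaussian vectors $h_1,\dots,h_\ell$, the variable $\inner{T^{h_i},S^{h_j}}$ has mean $\delta_{ij}\inner{T,S}$ and variance at most $C\eta^2$.

Consequently there is $B'=B'(B,d,\ell)$ such that, for small $\eta$, the following event $\mathcal E$ has probability at least $1/2$: for every unit $a\in\R^\ell$, the vector $h(a)=\sum_ia_ih_i$ satisfies
\begin{gather*}
\norm{Y^{h(a)}}_2\leq B',\qquad\norm{S^{h(a)}}\leq B',\\
\inner{T^{h(a)},S^{h(a)}}\geq1/B',\qquad[S^{h(a)}]\leq B'\eta .
\end{gather*}
Fix $(h_i)$ in $\mathcal E$ and put $r'=2\ell+\ell r_\ell+1$. If $\eta$ is small, the induction hypothesis gives $\E_Z\norm{Y^{h(a)}}^{-r'}\leq C$ for all $a$. Let $\varsigma=\min_{|a|=1}\norm{Y^{h(a)}}$. Using a $\rho^2$-net of the sphere, we find for $\rho<1$
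\[
\PP_Z(\varsigma\leq\rho)\leq\PP_Z\Big(\sum_i\norm{Y^{h_i}}^2>\rho^{-2}\Big)+C\rho^{-2\ell}(2\rho)^{r'}\leq C\rho^{\ell r_\ell+1}.
\]
Hence $\E_Z[\varsigma^{-\ell r_\ell}]\leq C$ on $\mathcal E$. By \eqref{eq:CB}, $\ell!\,J_\ell(DY)^2\geq\frac12\E_h[\varsigma^{2\ell}\mid\mathcal E]$. Jensen's inequality now gives $J_\ell(DY)^{-r_\ell}\leq C\,\E_h[\varsigma^{-\ell r_\ell}\mid\mathcal E]$, and we integrate in $Z$.
\end{proof}

\begin{proposition}\label{prop:hessian}
Let $r\geq1$. If $\eps$ is small, then for all $t\in[0,1]$,
\begin{equation}\label{eq:neg}
\E[J_n(D^2X_t)^{-r}]\leq C,\qquad\E[J_n(DU)^{-r}]\leq C .
\end{equation}
Moreover, for every nonnegative polynomial $W=O(1)$ and every $\tau>0$,
\begin{equation}\label{eq:smallball}
\E\big[W\one_{\{\norm{DX_t}^2\leq\tau\}}\big]\leq C\tau^\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Let $\KK=\HH^{\otimes2n}$, and let $Y$ be the $\KK$-valued polynomial with coordinates
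\[
Y_{i_1\dots i_n\,j_1\dots j_n}=\det(\partial_{i_a}\partial_{j_b}X_t)_{a,b\leq n}.
\]
Then $\norm Y=n!\,J_n(D^2X_t)$, $Y=O(1)$, and $Y$ has degree at most $d=n(q-2)$. Let $S\in\HH^{\otimes d}\otimes\KK$ be a tensor product of $2n$ factors, two copies of each $g_a$. One copy of $g_a$ has a slot in position $i_a$, and the other has a slot in position $j_a$. The remaining $2n(m-1)=d$ slots fill $\HH^{\otimes d}$ in a fixed order. Then $\norm S=1$. Any nonempty set of the first $d$ slots splits some factor, so $[S]\leq C\sqrt\eps$ by \eqref{eq:g}.

The deterministic tensor $\mathbf f=D^qX_t$ equals $q!f+O(\eps)$. By the Leibniz rule, $D^dY$ is a sum over the permutations $\sigma$ of $\{1,\dots,n\}$ and the ordered partitions of the $d$ slots into $n$ blocks of size $q-2$. Each term is $\operatorname{sgn}(\sigma)$ times a product of $n$ copies of $\mathbf f$, in which the $a$-th copy occupies $i_a$, $j_{\sigma(a)}$ and the $a$-th block.

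Pair such a term with $S$. Suppose the set $I$ of slots of one copy of $\mathbf f$ splits a factor of $S$. Then the result is at most $\norm{\mathbf f}^n\norm{S_I}_{\op}\leq C\sqrt\eps$ in absolute value. For each $\sigma$, exactly one partition splits no factor. Therefore, by \eqref{eq:g},
\[
\inner{D^dY,S}=\det\big(\inner{\mathbf f,g_a\otimes g_b}\big)+O(\sqrt\eps)=m!^n+O(\sqrt\eps).
\]
Lemma \ref{lem:spread} gives the first bound in \eqref{eq:neg}. The second is a known case of superconvergence \cite{HMP24}. It also follows from the same argument, with $Y_{i_1\dots i_n}=\det(\partial_{i_a}U_b)$ and $S=g_1\otimes\dots\otimes g_n$. Finally, \eqref{eq:smallball} is Lemma \ref{lem:ball} applied to $DX_t$ with $\ell=n=2\alpha$.
\end{proof}

\subsection{An improvement away from the origin}

Define
\[
\Pi_x(\rho)=\PP\big(\norm{DF}\leq\rho,\ |X-x|\leq\rho\big).
\]
The next result is needed only for the endpoint $k=\alpha-1$ of Theorem \ref{thm:pointwise}(a).

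\begin{proposition}\label{prop:away}
There is $\theta=\theta(q,\alpha)>0$ with the following property. If $K\subset\R\setminus\{0\}$ is compact and $\eps$ is small, then $\Pi_x(\rho)\leq C\rho^{2\alpha+\theta}$ for all $x\in K$ and $\rho>0$.
\end{proposition}

\begin{proof}
We may assume that $\rho$ is small. Let $\mathbb S$ be the unit sphere of $\R^{n+2}$, with coordinates $\sigma_0,\dots,\sigma_{n+1}$. We equip the real forms $P$ of degree $q$ on $\R^{n+2}$ with the norm of $L^2(\mathbb S)$. Let $\Disc P$ be the discriminant of the restriction of $P$ to $\{\sigma_0=0\}$. It is a homogeneous polynomial in the coefficients, of degree $e$ say. It vanishes exactly when the gradient of the restriction has a nonzero complex root \cite[Chapter 13]{GKZ94}.

\emph{Step 1: a deterministic bound.} If $\Disc P\neq0$, the complex projective variety $\{\nabla P=0\}$ misses a hyperplane and is therefore finite. By B\'ezout's inequality, $\nabla P$ then has at most $N_0=2(q-1)^{n+2}$ zeros on $\mathbb S$.

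Recall the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR98}: if $u,v$ are continuous semialgebraic functions on a compact semialgebraic set and $v$ vanishes wherever $u$ does, then $|v|^{L_0}\leq C|u|$ for some $L_0\geq1$. Hence, for $\norm P\leq1$ and $\sigma^0,\dots,\sigma^{N_0}\in\mathbb S$,
\begin{equation}\label{eq:loj}
\Big(|\Disc P|\min_{i\neq j}|\sigma^i-\sigma^j|\Big)^{L_0}\leq C\max_i|\nabla P(\sigma^i)|.
\end{equation}
Put $\theta=1/(4L_0)$ and $\rho_0=\rho^{2\theta}$. Fix $\kappa>0$ with $(e+1)\kappa\leq\theta$ and $n(n+3)\kappa\leq\theta$. Call $P$ \emph{admissible} if $\norm P\leq\rho^{-\kappa}$ and $|\Disc(P\circ O)|\geq\rho^\kappa$ for some orthogonal matrix $O$. Let
\[
\mathcal Z(P)=\big\{\sigma\in\mathbb S:\ |\nabla P(\sigma)|\leq\rho^{1-\kappa},\ s_n(\nabla^2P(\sigma))\geq\rho^{(n+2)\kappa}\big\}.
\]
We claim that $\mathcal Z(P)$ has measure at most $C\rho^{n+\theta}$ when $P$ is admissible.

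By \eqref{eq:loj} applied to $\rho^\kappa P\circ O$, among any $N_0+1$ points of $\mathcal Z(P)$, two are within distance $\rho_0$. So $\mathcal Z(P)$ is covered by $N_0$ balls $B(\sigma^*,\rho_0)$ with $\sigma^*\in\mathcal Z(P)$. On the Euclidean ball $B^*=B(\sigma^*,2\rho_0)$, the Hessian varies by at most $C\rho^{-\kappa}\rho_0\leq\frac12\rho^{(n+2)\kappa}$. Thus, for $\sigma,\sigma'\in B^*$,
\[
|\nabla P(\sigma)-\nabla P(\sigma')|\geq\tfrac12\rho^{(n+2)\kappa}|\sigma-\sigma'|
\]
whenever $\sigma-\sigma'$ lies in the span of the $n$ leading singular vectors of $\nabla^2P(\sigma^*)$. By Fubini's theorem, the set $B^*\cap\{|\nabla P|\leq2^q\rho^{1-\kappa}\}$ has volume at most $C\rho^{n-n(n+3)\kappa}\rho_0^2$. By homogeneity, it contains $t\sigma$ for all $\sigma\in\mathcal Z(P)\cap B(\sigma^*,\rho_0)$ and $1\leq t\leq1+\rho_0$. Dividing by $\rho_0$ proves the claim.

\emph{Step 2: a random form.} Let $Z_0,\dots,Z_{n+1}$ be independent copies of $Z$, and set
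\[
Z(\sigma)=\frac1{|\sigma|}\sum_i\sigma_iZ_i,\qquad P(\sigma)=|\sigma|^q\big(X(Z(\sigma))-x\big).
\]
Since $X$ is an even polynomial of degree $q$, $P$ is a form of degree $q$. Its law is rotation invariant. All the moments of $\norm P$ are bounded, because each $Z(\sigma)$ has the law of $Z$. With $e_0=(1,0,\dots,0)$, Step 1 and rotation invariance give
\begin{equation}\label{eq:adm}
\PP\big(P\text{ is admissible},\ e_0\in\mathcal Z(P)\big)\leq C\rho^{n+\theta}.
\end{equation}

The variable $\Disc P$ is independent of $Z_0$. We claim that, for some $c>0$,
\begin{equation}\label{eq:disc}
\PP(|\Disc P|\geq c)\geq3/4\qquad\text{for all small $\eps$ and all }x\in K.
\end{equation}
Suppose not, and take a sequence of counterexamples with $\eps\to0$, $c\to0$ and $x\to x_*\in K$. Each $Q_l(\sigma)=|\sigma|^mU_l(Z(\sigma))$ is a form of degree $m$, and
\[
P=\tfrac12\sum_lQ_l^2-x|\sigma|^q+O(\eps).
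\]
The values of the $Q_l$ belong to the $m$-th chaos and have covariance $\delta_{ll'}\inner{\sigma,\sigma'}^m$. By \eqref{eq:g} and the fourth moment theorem, each value is asymptotically normal. By the Peccati--Tudor theorem \cite[Theorem 6.2.3]{NP12}, they are then jointly asymptotically normal. In view of the covariance, the coefficients of the limiting forms are independent nondegenerate Gaussian variables.

It remains to see that the polynomial $Q\mapsto\Disc(\frac12\sum_lQ_l^2-x_*|\sigma|^q)$ is not identically zero. Indeed, $\Disc P$ then converges in law to an almost surely nonzero variable, which is a contradiction. The forms $\sigma_1^q,\dots,\sigma_n^q$ and $(\sigma_1^2+\dots+\sigma_{n+1}^2)^m$ have no common zero in $\mathbb C^{n+1}\setminus\{0\}$. By Bertini's theorem, a generic linear combination of them has nonzero discriminant. As $x_*\neq0$, we can scale it so that its last coefficient is $-x_*$. It then has the required shape, with $Q_l=c_l\sigma_l^m$ and $c_l\in\mathbb C$. This proves \eqref{eq:disc}.

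\emph{Step 3: conclusion.} Let $\mathcal A$ be the set of $z\in\HH$ such that
\[
\norm{DF(z)}\leq\rho,\qquad|X(z)-x|\leq\rho,\qquad J_n(D^2F(z))\geq\rho^\kappa .
\]
Condition on $Z_0=z\in\mathcal A$. Then $\partial_0P(e_0)=q(X(z)-x)$ and, for $i,j\geq1$,
\[
\partial_iP(e_0)=\inner{DF(z),Z_i},\qquad\partial_i\partial_jP(e_0)=\inner{D^2F(z)Z_i,Z_j}+c(z)\delta_{ij},
\]
where $c(z)$ depends only on $z$. Hence $|\nabla P(e_0)|\leq\rho^{1-\kappa}$ with conditional probability at least $7/8$.

The minor $H=\det(\partial_i\partial_jP(e_0))_{1\leq i,j\leq n}$ is a polynomial of degree at most $2n$ in $Z_1,\dots,Z_n$. Use an eigenbasis of $D^2F(z)$, with eigenvalues $\lambda_a$. For $a_1<\dots<a_n$, the monomial $\prod_iZ_{i,a_i}^2$ has coefficient $\prod_i\lambda_{a_i}$ in $H$. Coefficients of top degree are also Hermite coefficients, so the conditional $L^2$ norm of $H$ is at least $J_n(D^2F(z))\geq\rho^\kappa$. By the Carbery--Wright inequality, $|H|\geq\rho^{2\kappa}$ with conditional probability at least $7/8$.

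With conditional probability at least $1/2$, these two events and the event in \eqref{eq:disc} all occur. If in addition $\norm P\leq\rho^{-\kappa}$, then $P$ is admissible and
\[
s_n(\nabla^2P(e_0))\geq|H|\,(C\rho^{-\kappa})^{1-n}\geq\rho^{(n+2)\kappa},
\]
so that $e_0\in\mathcal Z(P)$. By \eqref{eq:adm},
\[
\tfrac12\PP(Z\in\mathcal A)\leq C\rho^{n+\theta}+\PP(\norm P>\rho^{-\kappa})\leq C\rho^{n+\theta}.
\]
Finally, $\PP(J_n(D^2F)<\rho^\kappa)\leq C\rho^{n+1}$ by \eqref{eq:neg} with $r=(n+1)/\kappa$.
\end{proof}

\section{Density representation formulas}\label{sec:density}

Let $\mu$ be the law of $X$. For a polynomial $W$, define the signed measure $\mu_{t,W}$ by $\int h\,d\mu_{t,W}=\E[Wh(X_t)]$. Put
\[
\nu_0=\mu_{0,1}-p_{\G},\qquad\nu_1=\mu_{0,R},\qquad\nu_2=\mu_{0,R^2}.
\]
Taylor's formula for $t\mapsto\E[h(X_t)]$ gives, in the sense of distributions,
\begin{equation}\label{eq:taylor}
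\mu-p_{\G}=\nu_0-\nu_1'+\frac12\nu_2''-\frac12\int_0^1(1-t)^2\mu_{t,R^3}'''\,dt .
\end{equation}
We estimate the remainder first, and then the main terms.

\subsection{Dyadic estimates}

Fix an even Schwartz function $\phi$ with $\one_{[-1,1]}\leq\widehat\phi\leq\one_{[-2,2]}$. Put $\phi_\lambda=\lambda\phi(\lambda\,\cdot)$, $\psi_\lambda=\phi_\lambda-\phi_{\lambda/2}$ and $\psi=\psi_1$. The letters $\lambda,\Lambda$ range over $1,2,4,\dots$, so that
\[
\mu=\phi_\Lambda*\mu+\sum_{\lambda>\Lambda}\psi_\lambda*\mu .
\]
Since $\widehat\psi$ vanishes near the origin, $\psi$ has Schwartz primitives of all orders. Fix also a smooth $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{lemma}\label{lem:ibp}
Let $Y,W=O(1)$ be real polynomials, $w=\norm{DY}^2$ and $j\geq0$. There is a nonnegative polynomial $W^*=O(1)$ such that, for all $\tau>0$ and all Schwartz functions $h$,
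\[
\big|\E[h^{(j)}(Y)\,W\chi(w/\tau)]\big|\leq\E\big[|h(Y)|\,W^*w^{-j}\one_{\{w\geq\tau\}}\big].
\]
\end{lemma}

\begin{proof}
Let $\mathcal D$ be differentiation in the direction $DY$. For $i\geq1$ we have $\mathcal D^iw=\inner{B_i,DY\otimes DY}$, where
\[
B_1=2D^2Y,\qquad B_{i+1}=\mathcal DB_i+B_i\,D^2Y+D^2Y\,B_i .
\]
Thus $B_i=O(1)$. The ratios $\beta_i=\mathcal D^iw/w$ satisfy $|\beta_i|\leq\norm{B_i}$ and $\mathcal D\beta_i=\beta_{i+1}-\beta_1\beta_i$. For a smooth $A$ supported in $\{w\geq\tau\}$, with derivatives of polynomial growth,
\[
\E[h'(Y)A]=\E\big[h(Y)\,\delta(A\,DY/w)\big]=\E\big[h(Y)\,w^{-1}(\beta_1A-A\,LY-\mathcal DA)\big].
\]
Also $\mathcal Dw^{-i}=-i\beta_1w^{-i}$ and $\mathcal D\chi(w/\tau)=\beta_1\,(w/\tau)\chi'(w/\tau)$. After $j$ steps, $h(Y)$ is therefore multiplied by a bounded number of terms
\[
w^{-j}\,\chi_1(w/\tau)\,W_1\prod_a\beta_{i_a}.
\]
Here $W_1=O(1)$ does not depend on $\tau$, and $\chi_1$ is a fixed bounded function supported in $[1,\infty)$. We conclude with $|W_1\prod_a\beta_{i_a}|\leq W_1^2+\prod_a\norm{B_{i_a}}^2$.
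\end{proof}

\begin{proposition}\label{prop:dyadic}
Let $W=O(1)$, $t\in[0,1]$, $r\in\{1,\infty\}$, $N\geq1$, and let $K\subset\R\setminus\{0\}$ be compact. If $\eps$ is small, then
\begin{align}
\norm{\partial^k\psi_\lambda*\mu_{t,W}}_{L^r}&\leq C\lambda^{k+1-1/r-\alpha},\label{eq:dy1}\\
\sup_K|\partial^k\psi_\lambda*\mu_{t,W}|&\leq C(\lambda^{-1}+\lambda^{k+1}\eps^N).\label{eq:dy2}
\end{align}
Moreover, for $0<\gamma<1/2$ and $x\in\R$, and with no restriction on $\eps$,
\begin{equation}\label{eq:dy3}
|\partial^k\psi_\lambda*\mu(x)|\leq C\lambda^{k+1}\Pi_x(\lambda^{-\gamma})+C\lambda^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w=\norm{DX_t}^2$, and write $\psi^{(k)}=\Psi^{(j)}$ with $\Psi$ a Schwartz function. Splitting with $\chi(w/\tau)$ and using Lemma \ref{lem:ibp}, we get
\begin{align*}
|\partial^k\psi_\lambda*\mu_{t,W}(x)|\leq{}&\lambda^{k+1}\,\E\big[|W|\,|\psi^{(k)}(\lambda(x-X_t))|\,\one_{\{w\leq2\tau\}}\big]\\
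&+\lambda^{k+1-j}\,\E\big[W^*\,|\Psi(\lambda(x-X_t))|\,w^{-j}\one_{\{w\geq\tau\}}\big].
\end{align*}

For \eqref{eq:dy1}, take $\tau=1/\lambda$ and $j>\alpha$. By \eqref{eq:smallball}, $\E[|W|\one_{\{w\leq2\tau\}}]\leq C\tau^\alpha$. Summing \eqref{eq:smallball} over dyadic ranges of $w$ gives $\E[W^*w^{-j}\one_{\{w\geq\tau\}}]\leq C\tau^{\alpha-j}$. Now take $L^r$ norms in $x$.

For \eqref{eq:dy2}, let $\eta$ be the distance from $K$ to $0$, and take $\tau=\eta/4$ and $j=k+2$. On $\{w\leq2\tau\}$, either $|x-X_t|\geq\eta/2$ or $|w-qX_t|>\eta/2$. In the first case we use the decay of $\psi^{(k)}$. By \eqref{eq:Theta}, the second case has probability at most $C\eps^{2N}$, and we use the Cauchy--Schwarz inequality.

For \eqref{eq:dy3}, the same splitting applies to $X$ and $W=1$. Take $2\tau=\lambda^{-2\gamma}$ and $j(1-2\gamma)\geq k+2$, and use the decay of $\psi^{(k)}$ on $\{|x-X|>\lambda^{-\gamma}\}$.
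\end{proof}

\subsection{The main terms}

A priori, $\nu_0$ and $\nu_1$ are only of size $\eps$. The next result contains the cancellation that removes the square root from \eqref{eq:BDH}.

\begin{proposition}\label{prop:expansion}
Let $N\geq1$. If $\eps$ is small, then for $i=0,1,2$ the measure $\nu_i$ has a density $x^{\alpha-1}b_i(x)\one_{\{x>0\}}$, where $b_i\in C^N[0,\infty)$ and
\[
|b_i^{(j)}(x)|\leq C\eps^2(1+x)^{-N},\qquad0\leq j\leq N .
\]
\end{proposition}

\begin{proof}
For a function $\Phi$ on $\R^n$, write $\Phi=O_*(a)$ if the following holds: for each $N$, once $\eps$ is small, the derivatives of $\Phi$ up to order $N$ are bounded by $Ca(1+|\xi|)^{-N}$. This notation is preserved by multiplication by a fixed polynomial, by the Fourier transform, and by averaging over the orthogonal group.

Let $\Phi_W(\xi)=\E[We^{i\xi\cdot U}]$. The Malliavin determinant of $U$ is $J_n(DU)^2$. By \eqref{eq:neg} and the usual integration by parts \cite[Proposition 2.1.4]{Nua06}, $\Phi_W=O_*(\norm W_2)$ for polynomials $W$ of bounded degree.

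\emph{Step 1.} Let $W=\sum_{a\leq d}I_a(W_a)$ and $g_\xi=\sum_l\xi_lg_l$. We claim that
\begin{equation}\label{eq:PhiW}
\Phi_W=\sum_{0\leq j\leq d/m}c_j\inner{W_{jm},g_\xi^{\otimes j}}\,\Phi_1+O_*(\eps\norm W_2),
\end{equation}
where the constants $c_j$ depend only on $m$ and $j$. Put $\mathcal T_lW=\inner{DU_l,-DL^{-1}W}$. By \eqref{eq:cov},
\begin{equation}\label{eq:iterate}
\Phi_W=\E[W]\,\Phi_1+i\sum_l\xi_l\,\Phi_{\mathcal T_lW}.
\end{equation}
We apply this identity $d+1$ times.

By \eqref{eq:product}, $\mathcal T_{l_j}\cdots\mathcal T_{l_1}I_a(W_a)$ is a universal linear combination of integrals of contractions of $W_a,g_{l_1},\dots,g_{l_j}$. In each of them, every factor $g$ shares a slot with an earlier tensor of this list. So two factors $g$ cannot share all of their $m$ slots. If they share some, the contraction is $O(\eps\norm W_2)$ by \eqref{eq:g}. Otherwise every $g$ is attached to $W_a$, which forces $j\leq a\leq d$. Hence $\mathcal T_{l_{d+1}}\cdots\mathcal T_{l_1}W=O(\eps\norm W_2)$. For $j\leq d$, the expectation retains only the contractions without free slots. Apart from terms $O(\eps\norm W_2)$, these equal $\inner{W_{jm},g_{l_1}\otimes\dots\otimes g_{l_j}}$. This proves \eqref{eq:PhiW}.

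\emph{Step 2.} Let $\Phi_\circ(\xi)=e^{-|\xi|^2/2}$. By \eqref{eq:iterate} with $W=U_j$, we have $\partial_j\Phi_1+\xi_j\Phi_1=-\sum_l\xi_l\Phi_{\Theta_{jl}}$. Integrating along rays,
\begin{equation}\label{eq:ray}
\Phi_1(\xi)-\Phi_\circ(\xi)=-\sum_{j,l}\xi_j\xi_l\int_0^1u\,e^{-(1-u^2)|\xi|^2/2}\,\Phi_{\Theta_{jl}}(u\xi)\,du .
\end{equation}
This integral operator preserves the notation $O_*$, since $u^2\geq1/2$ or $1-u^2\geq1/2$. Hence $\Phi_1=\Phi_\circ+O_*(\eps)$.

Recall that $\Theta_{jl}=O(\eps)$ is centered and has degree less than $2m$. By \eqref{eq:PhiW}, $\Phi_{\Theta_{jl}}$ is a linear form times $\Phi_\circ$, plus $O_*(\eps^2)$. By \eqref{eq:ray}, $\Phi_1-\Phi_\circ$ is then an odd function plus $O_*(\eps^2)$. Likewise,
\[
\Phi_R=\big(c_1\inner{R_m,g_\xi}+c_2\inner{R_q,g_\xi\otimes g_\xi}\big)\Phi_\circ+O_*(\eps^2).
\]
Averaging over the orthogonal group removes the odd terms. It turns $\inner{R_q,g_\xi\otimes g_\xi}$ into $n^{-1}|\xi|^2\sum_l\inner{R_q,g_l\otimes g_l}$, which is controlled by \eqref{eq:trace}. So the averages of $\Phi_1-\Phi_\circ$, $\Phi_R$ and $\Phi_{R^2}$ are all $O_*(\eps^2)$.

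\emph{Step 3.} By Fourier inversion, each $\nu_i$ is the image under $z\mapsto|z|^2/2$ of a radial density on $\R^n$ which is $O_*(\eps^2)$. Let $v$ be its restriction to a line through the origin, an even function. In polar coordinates, $b_i(x)=c_nv(\sqrt{2x})$. Differentiating in $x$ replaces $v(y)$ by
\[
v'(y)/y=\int_0^1v''(uy)\,du,
\]
which is again even and $O_*(\eps^2)$. The result follows by iteration.
\end{proof}

\begin{lemma}\label{lem:model}
Let $2\alpha\in\N$, $r\in\{1,\infty\}$, $j\geq0$ and $s_0=\alpha-1+1/r$. Let $\nu(x)=x^{\alpha-1}b(x)\one_{\{x>0\}}$, where $|b^{(i)}(x)|\leq(1+x)^{-N}$ for $i\leq N$, and $N$ is large in terms of $\alpha$ and $j$. Then
\[
\norm{\partial^j\psi_\lambda*\nu}_{L^r}\leq C\lambda^{j-s_0},\qquad\norm{\partial^j\phi_\Lambda*\nu}_{L^r}\leq C\Lambda^{\max\{j-s_0,0\}}.
\]
On a compact set $K\subset\R\setminus\{0\}$, we have $|\partial^j\psi_\lambda*\nu|\leq C\lambda^{-1}$ and $|\partial^j\phi_\Lambda*\nu|\leq C$.
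\end{lemma}

\begin{proof}
The function $\nu(x)(1-\chi(\lambda x))$ has $L^1$ norm at most $C\lambda^{-\alpha}$. For a fixed integer $i>\alpha$, the $i$-th derivative of $\nu(x)\chi(\lambda x)$ has $L^1$ norm at most $C\lambda^{i-\alpha}$. Young's inequality gives the first bound, and summing it gives the second when $j\neq s_0$. If $j=s_0$, then $\alpha$ is an integer. In that case $\partial^j\nu$ is a bounded function if $r=\infty$, and a finite measure if $r=1$, so the second bound holds again.

For the last assertion, split $\nu$ into a part with bounded derivatives up to order $j+1$ and an integrable part supported away from $K$.
\end{proof}

\section{Random variables in a fixed Wiener chaos of even order}\label{sec:proofs}

We now allow $\HH$ to be any separable Hilbert space. Let $F^{(j)}$ be the conditional expectation of $F$ given the first $j$ coordinates, rescaled to have variance $\alpha$. Then $(F^{(j)},\norm{DF^{(j)}})\to(F,\norm{DF})$ in every $L^p$, $p<\infty$. In particular $\Delta(F^{(j)})<\eps^2$ for large $j$.

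The estimates needed below concern only $\Pi_x$, the convolutions of $\mu$ with Schwartz functions, and expectations of smooth functions of polynomial growth. They pass to the limit by the portmanteau theorem, Fatou's lemma and uniform integrability. So it suffices to prove them in finite dimension. At the end of each proof we let $\eps\downarrow\sqrt{\Delta(F)}$.

\subsection{Uniform estimates for densities and their derivatives}

\begin{lemma}\label{lem:smooth}
If $h\in C^2(\R)$ and $|h^{(j)}(x)|\leq(1+|x|)^5$ for $j\leq2$, then
\[
|\E[h(X)]-\E[h(\G)]|\leq C\Delta(F).
\]
\end{lemma}

\begin{proof}
If $\Delta(F)$ is not small, this holds because the moments of $F$ are bounded. Otherwise, Taylor's formula shows that the difference equals
\[
\int h\,d\nu_0+\int h'\,d\nu_1+\int_0^1(1-t)\,\E[R^2h''(X_t)]\,dt .
\]
This is $O(\eps^2)$ by Propositions \ref{prop:structure} and \ref{prop:expansion}.
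\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Choose $\Lambda$ with $1\leq\eps\Lambda<2$. By \eqref{eq:dy1} and Lemma \ref{lem:model},
\begin{equation}\label{eq:high}
\sum_{\lambda>\Lambda}\norm{\partial^k\psi_\lambda*(\mu-p_{\G})}_{L^r}\leq C\sum_{\lambda>\Lambda}\lambda^{-s}\leq C\eps^s .
\end{equation}
The series converges for the lower derivatives too, which gives the regularity of $p_{F+\alpha}$. For the low frequencies we use \eqref{eq:taylor}. We bound the main terms by Proposition \ref{prop:expansion} and Lemma \ref{lem:model}, and the remainder by \eqref{eq:dy1} with $W=R^3/\eps^3$. This gives
\begin{equation}\label{eq:low}
\begin{split}
\norm{\partial^k\phi_\Lambda*(\mu-p_{\G})}_{L^r}&\leq C\eps^2\Lambda^{\max\{2-s,0\}}+C\eps^3\sum_{\lambda\leq\Lambda}\lambda^{3-s}\\
&\leq C\eps^{\min\{s,2\}}.
\end{split}
\end{equation}
Adding \eqref{eq:high} and \eqref{eq:low} proves the upper bound in \eqref{eq:main}. The upper bound in \eqref{eq:TV} is the case $k=0$, $r=1$ when $\Delta(F)\leq\Delta_0$, and is trivial otherwise.

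For the lower bounds, let $Q$ be a polynomial with $Q^{(k)}(x)=(x-\alpha)^4-6(x-\alpha)^3$. Then
\[
\E[Q^{(k)}(X)]-\E[Q^{(k)}(\G)]=\Delta(F).
\]
Let $\zeta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and put $h=Q\,\zeta(\cdot/a)$ with $a\geq1$. The function $(Q-h)^{(k)}$ and its first two derivatives are bounded by $C(1+|x|)^5/a$. By Lemma \ref{lem:smooth}, we can fix $a=a(q,\alpha,k)$ so that, for every $F$,
\begin{equation}\label{eq:lower}
|\E[h^{(k)}(X)]-\E[h^{(k)}(\G)]|\geq\tfrac12\Delta(F).
\end{equation}
Since $h\in C_c^\infty(\R)$ is fixed, integration by parts gives both lower bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AEK}]
Lemma \ref{lem:smooth} bounds $d_2$ and the two cumulant differences by $C\Delta(F)$. Conversely, \eqref{eq:lower} with $k=0$ gives $d_2\geq c\Delta(F)$, and $\Delta(F)=\kappa_4(F)-\kappa_4(\G)-6(\kappa_3(F)-\kappa_3(\G))$.
\end{proof}

\subsection{Pointwise estimates for densities and their derivatives}

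\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Replace $K$ by a compact neighborhood of $K$ in $\R\setminus\{0\}$. In every case there are $\beta>2k+2$ and $B$ such that
\begin{equation}\label{eq:hyp}
\Pi_x(\rho)\leq B\rho^\beta,\qquad x\in K,\ \rho>0.
\end{equation}
If $k\leq\alpha-1$, this is Proposition \ref{prop:away}, with $\beta=2\alpha+\theta$ and $B=C$. If $q=2$, it is Lemma \ref{lem:second} below. In part (b), it is Markov's inequality, with $B=\E\norm{DF}^{-\beta}$. In part (a) we take $N=1$ in what follows.

Choose $\gamma<1/2$ with $\gamma\beta>k+1$, and put $\kappa=\min\{1,\gamma\beta-k-1\}$. By \eqref{eq:dy3}, \eqref{eq:hyp} and the smoothness of $p_{\G}$ near $K$,
\begin{equation}\label{eq:highK}
\sum_{\lambda>\Lambda}\sup_K|\partial^k\psi_\lambda*(\mu-p_{\G})|\leq C(1+B)\Lambda^{-\kappa}.
\end{equation}
The same holds for the lower derivatives, so $p_{F+\alpha}$ is of class $C^k$ in the interior of $K$. If $\Delta(F)$ is not small, \eqref{eq:highK} with $\Lambda=1$ already proves (b).

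Otherwise, choose $\Lambda$ with $1\leq\eps^{2N/\kappa}\Lambda<2$. Then \eqref{eq:highK} is at most $C(1+B)\eps^{2N}$. By \eqref{eq:taylor}, Proposition \ref{prop:expansion}, Lemma \ref{lem:model} and \eqref{eq:dy2}, for any $N'$,
\[
\sup_K|\partial^k\phi_\Lambda*(\mu-p_{\G})|\leq C\eps^2+C\eps^3\sum_{\lambda\leq\Lambda}\big(\lambda^{-1}+\lambda^{k+4}\eps^{N'}\big).
\]
For $N'\geq2N(k+4)/\kappa$, the right-hand side is at most $C\eps^2$.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $H_j$ be the monic Hermite polynomials, and let $y_{l,i}$, $z_i$ be independent standard normal variables. For $0<\tau<1$, set
\begin{align*}
F_{j,\tau}={}&\frac{\sqrt{1-\tau^2}}{2\,m!\sqrt{j(j-1)}}\sum_{l=1}^{2\alpha}\ \sum_{1\leq i\neq i'\leq j}H_m(y_{l,i})H_m(y_{l,i'})\\
&+\tau\sqrt{\frac{\alpha}{q!\,j}}\sum_{i=1}^jH_q(z_i).
\end{align*}
This variable lies in the $q$-th chaos and has variance $\alpha$. As $j\to\infty$, the central limit theorem and the law of large numbers show that $F_{j,\tau}+\alpha$ converges in law to
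\[
Y_\tau=\alpha+\sqrt{1-\tau^2}\,(\G-\alpha)+\tau\mathcal N,
\]
where $\mathcal N$ is centered normal with variance $\alpha$ and independent of $\G$. The moments converge too, so
\[
\Delta(F_{j,\tau})\to6\alpha\big((1-\tau^2)^2-2(1-\tau^2)^{3/2}+1\big)=6\alpha\tau^2+O(\tau^4).
\]

Let $h\in C_c^\infty((-\infty,0))$. Substituting $\G=\tau u$ and using dominated convergence,
\begin{gather*}
\lim_{\tau\to0}\tau^{-\alpha}\,\E[h^{(k)}(Y_\tau/\tau)]=\int h^{(k)}(x)\,v(x)\,dx,\\
v(x)=\frac1{\Gamma(\alpha)}\E\big[(x-\mathcal N)^{\alpha-1}\one_{\{\mathcal N<x\}}\big].
\end{gather*}
The function $v$ is positive and tends to $0$ at $-\infty$. It is therefore not a polynomial on $(-\infty,0)$, and we can choose $h$ so that the limit is nonzero. On the other hand, $p_{\G}$ vanishes on $(-\infty,0)$, so
\[
|\E[h^{(k)}(X/\tau)]|\leq C\tau^{k+1-1/r}\norm{p^{(k)}_{F+\alpha}-p^{(k)}_{\G}}_{L^r}.
\]
For $F=F_{j,\tau}$, with $\tau$ small and then $j$ large, this norm is thus at least $c\tau^s\geq c'\Delta(F)^{s/2}$. This settles the case $s<2$. The case $s\geq2$ follows from the lower bound in \eqref{eq:main}.

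Finally, let $h$ be smooth and compactly supported in an interval contained in $K\cap(0,\infty)$. Taylor's formula gives
\[
\E[h^{(k)}(Y_\tau)]-\E[h^{(k)}(\G)]=\frac{\tau^2}2\int h^{(k)}\big[((x-\alpha)p_{\G})'+\alpha p_{\G}''\big]dx+o(\tau^2).
\]
The bracket is not a polynomial on any interval of $(0,\infty)$, so the integral is nonzero for some $h$. The distance between the $k$-th derivatives on $K$ is then at least $c\tau^2\geq c'\Delta(F_{j,\tau})$, again for $\tau$ small and $j$ large.
\end{proof}

\section{Application to the second and fourth Wiener chaos}\label{sec:application}

In the second chaos, the small ball probability away from the origin decays at an arbitrarily high polynomial rate once $\eps$ is small. This is the estimate used in Theorem \ref{thm:pointwise}(a) for $q=2$.

\begin{lemma}\label{lem:second}
Let $q=2$, $\beta>0$, and let $K\subset\R\setminus\{0\}$ be compact. If $\eps$ is small, then $\Pi_x(\rho)\leq C\rho^\beta$ for all $x\in K$ and $\rho>0$.
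\end{lemma}

\begin{proof}
Write $F=\sum_i\lambda_i(z_i^2-1)$, with independent standard normal $z_i$ and $|\lambda_1|\geq|\lambda_2|\geq\cdots$. Then $\norm{DF}^2=4\sum_i\lambda_i^2z_i^2$. By the proof of Proposition \ref{prop:structure}, $\lambda_i=1/2+O(\eps)$ for $i\leq n$, and $\lambda_i=O(\eps)$ for $i>n$. Fix an integer $N>\max\{n,2\beta\}$ and put $v=\sum_{i>N}\lambda_i^2$. We may assume that $\rho$ is small, and we distinguish three cases.

If $|\lambda_N|\geq\sqrt\rho$, then $\norm{DF}\leq\rho$ forces $|z_i|\leq\sqrt\rho$ for all $i\leq N$. This has probability at most $\rho^{N/2}$.

If $|\lambda_N|<\sqrt\rho\leq v$, then $\sum_{i>N}\lambda_i^2z_i^2$ has mean $v$ and variance at most $2\rho v\leq2\sqrt\rho\,v^2$. By hypercontractivity, it is below $v/2$ with probability at most $C\rho^\beta$. Outside this event, $\norm{DF}>\rho$.

If $v<\sqrt\rho$, then on $\{\norm{DF}\leq\rho\}$,
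\[
|X|\leq\Big|\alpha-\sum_{i\leq N}\lambda_i\Big|+\rho\Big(\sum_{i\leq N}z_i^2\Big)^{1/2}+\Big|\sum_{i>N}\lambda_i(z_i^2-1)\Big|.
\]
The first term is $O(\eps)$, and all the $L^p$ norms of the other two are $O(\rho^{1/4})$. So the probability that also $|X-x|\leq\rho$ is at most $C\rho^\beta$.
\end{proof}

In the fourth chaos, by contrast, an arbitrarily small perturbation can create a saddle point whose critical value stays away from the origin.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $n=2\alpha$. Let $u_1,\dots,u_{n+1}$ be the squared norms of independent standard Gaussian vectors of $\R^j$, and put $V_l=u_l-j$. Since $LV_l=-2V_l$ and $\norm{DV_l}^2=4V_l+4j$, the variables $V_l^2-4V_l-2j$ and $V_lV_{l'}$ ($l\neq l'$) lie in the fourth chaos. Put $T=V_n+V_{n+1}$ and $T'=V_n-V_{n+1}$. For $\vartheta>1$, the variable
\[
\widetilde F=\sum_{l<n}\frac{V_l^2-4V_l-2j}{4j}+\frac{T'^2-4T-4j}{8j}-\vartheta\,\frac{T^2-4T-4j}{8j^2}
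\]
also lies in the fourth chaos. Let $F$ be its positive multiple with variance $\alpha$. As $j\to\infty$ with $\vartheta$ bounded, $\widetilde F+\alpha$ converges to $\G$ in law and in moments. So the multiplier tends to $1$ and $\Delta(F)\to0$.

As a function of $u\in\R^{n+1}$, $X=F+\alpha$ is a quadratic polynomial of signature $(n,1)$. Its critical point is given by $V_l=2$ for $l<n$, $T'=0$ and $T=2-2j/\vartheta$. This point lies in $(0,\infty)^{n+1}$, because $\vartheta>1$. The critical value is continuous in $\vartheta$ and tends to $1/(2\vartheta)$ as $j\to\infty$. For all large $j$ we can therefore choose $\vartheta$ near $1/(2x)$ so that the critical value is exactly $x$.

Fix such a $j>6$. After an affine change of variables,
\[
X=x+Q(y),\qquad Q(y)=y_1^2+\dots+y_n^2-y_{n+1}^2 .
\]
The density $\varrho$ of $y$ is an affine image of a product of chi-square densities. It satisfies $\varrho(0)>0$, and $(1+|\xi|^2)\widehat\varrho(\xi)$ is integrable. By Parseval's formula, as $t\to+\infty$,
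\begin{align*}
\E[e^{it(X-x)}]&=\Big(\frac\pi t\Big)^{\frac{n+1}2}e^{i\pi(n-1)/4}\int e^{-iQ(\xi)/(4t)}\,\widehat\varrho(\xi)\,\frac{d\xi}{(2\pi)^{n+1}}\\
&=\Big(\frac\pi t\Big)^{\frac{n+1}2}e^{i\pi(n-1)/4}\big(\varrho(0)+O(1/t)\big).
\end{align*}
The smallest integer larger than $\alpha-1$ is $k_0=\lfloor n/2\rfloor$. By Fourier inversion,
\begin{align*}
\partial^{k_0}\phi_\Lambda*\mu(x)&=\frac1\pi\operatorname{Re}\int_0^\infty(-it)^{k_0}\,\widehat\phi(t/\Lambda)\,\E[e^{it(X-x)}]\,dt\\
&=c\cos\frac{\pi(n-1-2k_0)}4\int_1^\infty t^{k_0-\frac{n+1}2}\,\widehat\phi(t/\Lambda)\,dt+O(1),
\end{align*}
with $c>0$. Here $n-1-2k_0\in\{0,-1\}$, so the cosine is positive and the exponent of $t$ is $-1$ or $-1/2$. The expression thus tends to infinity with $\Lambda$. It would stay bounded if $p_{F+\alpha}$ had a bounded derivative of order $k_0$ near $x$. Since $k\geq k_0$, and $k_0=0$ when $\alpha=1/2$, the proof is complete.
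\end{proof}

\end{document}
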